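\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Canonical potentials, local systems of type ADE,\\ and 3d Calabi-Yau categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Goncharov assigned to a decorated surface $S$ and a group of type A a 3d Calabi-Yau category, and proved that an extension of the mapping class group of $S$ acts on it. His potential is read off from a bipartite graph on $S$. We prove this theorem for all simply-laced groups $G$.

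The quiver of a triangle has a unique potential which is rigid relative to the sides. We glue these potentials and add terms given by a weight of $G$ at each puncture. The resulting potentials on the Goncharov-Shen quivers are preserved by changes of triangulation. For regular weights they are non-degenerate and have finite dimensional Jacobian algebras. On the sphere with three punctures we treat only zero weights.

If $S$ has no punctures, an extension of the whole cluster modular group acts.
\end{abstract}

\section{Introduction: constructions and results}

\subsection{Potentials for moduli spaces of $G$-local systems}\label{s11}

A {\it decorated surface} $S$ is a compact connected oriented surface with a non-empty finite set of {\it special points}. Those in the interior are {\it punctures}. Those on the boundary are {\it marked points}, and every boundary circle contains one. In genus zero we require at least three special points. We write $\Gamma_S$ for the mapping class group.

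Let $G$ be a simple adjoint group of type A, D or E. We assume that its rank is at least two; for rank one see \cite{LF1}, \cite{LF4}. Let $I$ be the vertex set of the Dynkin diagram, $i\sim j$ the adjacency relation, $h$ the Coxeter number, and $i\mapsto i^*$ the involution given by $-w_0$.

We use ideal triangulations of $S$ without self-folded triangles. If $S$ is a sphere, we also forbid edges joining a puncture to itself. A triangulation $T$ is {\it decorated} if each triangle is given a vertex, its {\it apex}, and a reduced word of $w_0$. Goncharov and Shen \cite{GS} assign to $T$ a quiver $Q_T$ and a cluster Poisson coordinate system on the moduli space ${\mathcal X}_{G,S}$.

For $G=PGL_m$ and a suitable word, $Q_T$ is the quiver of \cite{FG}, and it is dual to a bipartite graph on $S$. Goncharov \cite{G} proved that flips preserve the potential of this graph, and deduced that an extension of $\Gamma_S$ acts on the associated 3d Calabi-Yau category. In types D and E the quiver is not dual to a graph on $S$, so neither the definition nor the proof carries over. We replace the graph by a rigidity property which determines the potential.

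\paragraph{An example: the triangle.}
Choose signs $\epsilon_i=\pm1$ with $\epsilon_i=-\epsilon_j$ for $i\sim j$. Let $\cZ$ be the infinite quiver with vertices $(i,n)$, where $\epsilon_i=(-1)^n$, and with
$$
\mbox{{\it ascending} arrows } (i,n)\to(j,n+1),\ i\sim j,\qquad
\mbox{{\it descending} arrows } t:(i,n+2)\to(i,n).
$$
The vertices with a given $n$ form a {\it column}. The {\it strip} $\cZ[0,N]$ is the full subquiver on the columns $0,\dots,N$. Its first two columns form its {\it lower end}, and the last two its {\it upper end}. It has the potential
\begin{equation}\label{WZ}
W_\cZ=\sum\epsilon_i\,\bigl[(i,n)\to(j,n+1)\to(i,n+2)\to(i,n)\bigr].
\end{equation}
Ascending paths are words in the {\it preprojective algebra} $\Pi$, which has generators $b_{ij}:i\to j$ for $i\sim j$ and relations $\sum_jb_{ij}b_{ji}=0$.

Take the {\it bipartite} word of $w_0$, which lists the vertices with $\epsilon_i=1$ and those with $\epsilon_i=-1$ alternately. The quiver of a triangle with this word contains $\cZ[0,h+1]$, whose ends lie on the two sides at the apex. The third side carries a vertex $v_i$ for each $i$ in column $0$ and a vertex $v'_j$ for each $j$ in column $h+1$. The remaining arrows are
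$$
(i,0)\to v_i\to(i,2),\qquad (j,h-1)\to v'_j\to(j,h+1),\qquad r_{ji}:v'_j\to v_i\ \mbox{ for } i\sim j^*.
$$
For $i\sim j^*$ the words of length $h-3$ from $i$ to $j$ span a line in $\Pi$. Choose a path $\nu_{ij}$ from $v_i$ to $v'_j$ whose middle part is an ascending path spanning this line. Our potential is
\begin{equation}\label{Wt}
W_\cZ+\sum\bigl(\mbox{3-cycles through an arrow $t$ and a vertex $v_i$ or $v'_j$}\bigr)+\sum r_{ji}\nu_{ij}.
\end{equation}

\paragraph{The general construction.}
For any word, the quiver of a triangle has a potential which is rigid relative to the arrows on its sides. It is unique up to a change of the other arrows. Let $W_T$ be the sum of these potentials over the triangles of $T$.

Each corner of a triangle carries, for every $i\in I$, a distinguished combination of paths from one of its sides to the other. Multiplying them around a puncture $p$ we get elements $L_{p,i}$. Given complex weights $c_p=\sum_ic_{p,i}\omega_i$, one for each puncture, put
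\begin{equation}\label{WTc}
W_{T,c}:=W_T+\sum_{p,i}c_{p,i}L_{p,i}.
\end{equation}
A weight is {\it regular} if it is orthogonal to no root. A potential is {\it non-degenerate} if no sequence of mutations of its reduced part gives a quiver with a 2-cycle \cite{DWZ}.

\begin{theorem}\label{A}
Let $c$ be any collection of weights, with $c=0$ if $S$ is a sphere with three punctures.

i) Up to equivalence and a non-zero scalar factor, $W_{T,c}$ depends only on $T$ and $c$. For any two decorated triangulations, the change of cluster coordinates is realised by a sequence of mutations which takes $W_{T,c}$ to $W_{T',c}$, again up to equivalence and a scalar factor.

ii) If all weights $c_p$ are regular, then $W_{T,c}$ is non-degenerate and its Jacobian algebra is finite dimensional.

iii) If $S$ has no punctures, then $W_T$ is rigid.
\end{theorem}

\subsection{Symmetries of the Calabi-Yau categories}

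Let ${\mathcal C}_{G,S,c}$ be the finite dimensional derived category of the complete Ginzburg algebra of $(Q_T,W_{T,c})$. It is a 3d Calabi-Yau category, generated by the collection ${\mathcal S}$ of simple modules. These are spherical objects.

Consider the autoequivalences which take ${\mathcal S}$ to a collection obtained from it by mutations and reflection functors. As in \cite{G}, we divide by those which fix every object of ${\mathcal S}$. Denote the quotient group by $\widetilde\Gamma$. The reflection functors of the objects of ${\mathcal S}$ generate a normal subgroup ${\rm Br}\subset\widetilde\Gamma$.

\begin{theorem}\label{B}
Let $c$ be as in Theorem \ref{A}, and let $\Gamma_{S,c}\subset\Gamma_S$ be its stabiliser. The category ${\mathcal C}_{G,S,c}$ does not depend on $T$ up to equivalence. Changes of triangulation define a homomorphism $\Gamma_{S,c}\to\widetilde\Gamma/{\rm Br}$. So the pull back
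$$
1\lra{\rm Br}\lra\Gamma_{G,S,c}\lra\Gamma_{S,c}\lra1
$$
acts by symmetries of ${\mathcal C}_{G,S,c}$. If $S$ has no punctures, the same holds with the whole cluster modular group of $Q_T$ in place of $\Gamma_{S,c}$.
\end{theorem}

If all $c_p$ are equal, then $\Gamma_{S,c}=\Gamma_S$. The potential of \cite{G} is the case where $G=PGL_m$ and each $c_p$ is the fundamental weight at one end of the diagram. Taking $c_p=\sum_i\omega_i$ instead, we get in every type a category with an action of the extended mapping class group, in which every iterated mutation of ${\mathcal S}$ is a cluster collection.

\subsection{Concluding remarks}

\paragraph{Earlier work.}
Potentials with puncture terms were introduced by Labardini-Fragoso \cite{LF1} in rank one. In type A the cycles $L_{p,i}$ appear in the work of Abrikosov \cite{A} and Smith \cite{S}. The potential (\ref{WZ}) comes from \cite{BIRS} and \cite{HL}. Potentials of the form (\ref{Wt}) go back to Fei \cite{F}. Keller and Liu \cite{KL} studied the category of a triangle and its cyclic symmetry.

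The closest result is due to Christ \cite{C}. For simply-laced groups and surfaces without punctures, he glued the categories of \cite{KL} into a relative Calabi-Yau category and showed that it does not depend on the triangulation. He left open the case of punctures and the non-degeneracy of the glued potential. Theorem \ref{A} addresses both questions on the quivers of \cite{GS}. We do not use \cite{C} or \cite{KL}, and we do not compare the categories.

Rigid potentials were introduced in \cite{DWZ}, and used for uniqueness statements in \cite{GLS}. The role of regular weights comes from the deformed preprojective algebras of Crawley-Boevey and Holland \cite{CH}; compare \cite{ER}.

\paragraph{What is not proved.}
We do not treat non-zero weights on the sphere with three punctures. On a closed surface with $c\ne0$, we do not show that the symmetries preserve the scale of the Calabi-Yau pairing. The conjectures of \cite{G} on Fukaya categories are not considered.

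\paragraph{The structure of the paper.}
Section \ref{s2} recalls quivers with potentials in the presence of frozen arrows. Section \ref{s3} constructs the potential of a triangle. Section \ref{s4} proves parts i) and iii) of Theorem \ref{A}, and Section \ref{s5} proves part ii). Theorem \ref{B} is deduced in Section \ref{s6}.

\section{Rigid potentials on quivers with frozen arrows}\label{s2}

\paragraph{1. Conventions.}
We work over $\C$ and compose paths from left to right. Path algebras are completed at the arrow ideal $\fm$. Ideals and linear spans are closed. Quivers may have 2-cycles. They have no loops, except for some auxiliary arrows in Section \ref{s42}. Some vertices, and some arrows between them, may be {\it frozen}.

The {\it Jacobian algebra} $J=J(W)$ of a potential $W$ is the quotient of the path algebra by the cyclic derivatives $\partial_zW$ for the \underline{non-frozen} arrows $z$. For a frozen arrow $a$ put $a^*:=\partial_aW\in J$. The identity $\sum_z[z,\partial_zW]=0$, summed over all arrows, gives
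\begin{equation}\label{cyc}
\sum_{a\ {\rm frozen}}[a,a^*]=0\quad\mbox{in } J.
\end{equation}
Let $\Tr(W)$ be the span of the cycles of positive length, modulo rotation and modulo the sums $\sum q_z\partial_zW$ over non-frozen arrows. The potential is {\it rigid} if $\Tr(W)=0$. The restriction of a rigid potential to a full subquiver is rigid.

{\it Equivalence} of potentials is generated by two operations. One is an isomorphism of path algebras fixing the vertices and the frozen arrows. The other adds or removes a summand $zz'$, where $z,z'$ are non-frozen arrows occurring nowhere else.

\paragraph{2. Mutations.}
We use the following facts from \cite[Sections 4--6]{DWZ}. The proofs there apply with the frozen arrows treated as constants, since the derivative along an arrow avoiding the mutated vertex is unchanged by premutation; see also \cite{P}. They respect gradings, and hold with coefficients in $\C[[\hbar]]$.

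\begin{itemize}
\item[(M1)] Non-frozen arrows which enter the quadratic part of $W$ non-degenerately can be split off, by a substitution changing only these arrows. So $W$ is equivalent to a {\it reduced} potential, in which no 2-cycle of non-frozen arrows occurs. Mutation $\mu_k$ at a non-frozen vertex $k$ lying on no 2-cycle is an involution on equivalence classes.

\item[(M2)] For $e=1-e_k$ there is an isomorphism $eJ(W)e\cong eJ(\mu_kW)e$ which preserves the arrow ideals and the elements $a,a^*$. An equivalence induces an isomorphism of Jacobian algebras with the same properties. Both operations preserve rigidity and finite dimensionality.

\item[(M3)] Identify some frozen vertices and arrows of $Q$, attach new vertices and arrows at the frozen vertices, and add to $W$ terms containing no non-frozen arrow of $Q$. Then equivalences of $W$ induce equivalences of the new potential. Mutations induce mutations, provided that no loops arise and the vertex lies on no 2-cycle of the new quiver.
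\end{itemize}

If $W$ is reduced, the linear parts of the relations involve only frozen arrows. So if $W$ is also rigid, its quiver has no 2-cycle of non-frozen arrows. Hence a rigid potential can be mutated indefinitely, and its quiver follows the usual mutation rule.

We also use an elementary remark. Let $e$ be a sum of vertex idempotents. If the arrow ideals of $eJe$ and $J/JeJ$ are nilpotent, then so is the arrow ideal of $J$.

\paragraph{3. Uniqueness and gradings.}
A {\it grading} of $W$ assigns rational degrees to the arrows, possibly after a change of the non-frozen ones, so that frozen arrows have degree $1/2$ and $W$ is homogeneous of degree $1$.

\begin{lemma}\label{uniq}
i) Two rigid potentials on the same quiver differ by an automorphism fixing the vertices and the frozen arrows.

ii) A rigid potential $W$ has a grading. Any two gradings commute after one of them is transported by such an automorphism preserving $W$.
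\end{lemma}

\begin{proof}
i) Let ${\mathcal P}_N$ be the space of potentials modulo $\fm^N$. Let ${\mathcal G}_N$ be the algebraic group of automorphisms as above, taken modulo $\fm^N$. The tangent space to the orbit of $W$ consists of the sums $\sum q_z\partial_zW$. So $W$ is rigid if and only if its orbit is open in ${\mathcal P}_N$ for all $N$.

A vector space contains at most one open orbit. So for rigid $W,W'$ the sets $\{\varphi\in{\mathcal G}_N:\varphi W=W'\}$ are non-empty cosets of algebraic subgroups. Their images in a fixed ${\mathcal G}_N$ stabilise, so their inverse limit is non-empty.

ii) Let $H$ be the group of pairs $(\varphi,s)$, $s\in\C^*$, such that $\varphi$ fixes the vertices, multiplies the frozen arrows by $s$, and multiplies $W$ by $s^2$. By i), it maps onto $\C^*$. It is an inverse limit of linear algebraic groups under surjections with unipotent kernels. So it has maximal tori, they are conjugate, and they map onto $\C^*$.

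A torus acts diagonally after a change of the non-frozen arrows. So gradings are the rational cocharacters of $H$ along which $s$ has weight $1/2$. They exist, and any two can be moved into one maximal torus. Multiplying the conjugating element by an element of this torus, we can take $s=1$.
\end{proof}

\section{Potentials on polygons}\label{s3}

\subsection{The quivers of Goncharov and Shen}

We use the following results of \cite{GS}, stated up to the simultaneous reversal of all arrows.

\begin{itemize}
\item[(Q1)] The quiver of a decorated triangle has $|I|$ frozen vertices on each side. They are labelled by $I$ once an endpoint of the side is chosen. The other endpoint gives the labels $i^*$. Two vertices of one side are joined by half an arrow if their labels are adjacent, and are not joined otherwise. All other multiplicities are integers. The quiver of a triangulation is obtained by identifying the vertices on glued sides and adding multiplicities.

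\item[(Q2)] For either bipartite word, the quiver is the one in Section \ref{s11}. Arrows along the sides count as half arrows, and the labels on the two ends of the strip are taken from the apex.

\item[(Q3)] The quivers of any two decorated triangulations of a polygon are related by mutations at non-frozen vertices, followed by an isomorphism fixing the frozen vertices. Performed in a polygon of a triangulation of $S$, these mutations give the change of cluster coordinates on ${\mathcal X}_{G,S}$.
\end{itemize}

The arrows $t$ turn around the apex in a fixed direction, which we call {\it forward}. By (Q2), a fan of $k$ triangles with a common apex and suitable bipartite words gives $\cZ[0,kh+1]$, once the sides opposite to the apex are deleted.

We replace half arrows by arrows as follows. On each edge choose an orientation of the Dynkin diagram, and declare its arrows frozen. Where the half arrow of a triangle points against a frozen arrow, add a non-frozen arrow in the direction of the half arrow. To glue two sides, identify their frozen vertices and arrows and unfreeze them. Up to 2-cycles this is the gluing in (Q1). The quiver $Q_T$ is obtained by gluing all triangles and deleting the vertices on $\partial S$.

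\paragraph{Corners.}
Let $p$ be a vertex of a polygon, and let the forward direction at $p$ lead from the side $\alpha$ to the side $\beta$. Label both sides from $p$. Let $e_\alpha,e_\beta$ be the sums of their idempotents. Given a potential, for each frozen arrow $a:i\to j$ put
\begin{equation}\label{b}
b_{ij}:=a,\qquad b_{ji}:=-\epsilon_ia^*\ \mbox{ on }\alpha,\qquad b_{ji}:=\epsilon_ia^*\ \mbox{ on }\beta.
\end{equation}
On each of the two sides $\sum[a,a^*]=\pm\sum_{i,j}\epsilon_ib_{ij}b_{ji}$. So by (\ref{cyc}) these elements satisfy the relations of $\Pi$. The elements defined from the two endpoints of a side agree up to signs.

When two polygons are glued along a side through $p$, the new relations say that the two elements $a^*$ have sum zero. So the two sets of elements $b_{ij}$ become equal.

\begin{definition}
A potential is {\rm standard at $p$} if the following conditions hold.
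\begin{itemize}
\item The elements (\ref{b}) identify each of $e_\alpha Je_\alpha$ and $e_\beta Je_\beta$ with $\Pi$.
\item One has $e_\beta Je_\alpha=0$.
\item The right $\Pi$-module $e_\alpha Je_\beta$ is freely generated by an element $u=\sum_iu_i$, where $u_i$ joins the two vertices labelled $i$ and $b_{ij}u_j=u_ib_{ij}$.
\end{itemize}
\end{definition}

The orientation of the frozen arrows is immaterial. To {\it reverse} $a$, unfreeze it, and add an opposite frozen arrow $a'$ and a term $\pm aa'$. This does not change $J$, and multiplies $b_{ij},b_{ji}$ by a common sign. Since the Dynkin diagram is a tree, the sign can be absorbed into the $u_i$. So rigid and standard potentials remain so.

\subsection{Existence of rigid potentials}

Recall that words of length at least $h-1$ vanish in $\Pi$. Moreover, every element of positive length in $\Pi$ is a sum of commutators \cite{MOV}.

\begin{lemma}\label{strip}
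Freeze the two ends of $\cZ[0,kh+1]$, $k\ge1$. Let $\alpha$ be the upper end and $\beta$ the lower one. Then $W_\cZ$ is standard and rigid, and its Jacobian algebra is finite dimensional.
\end{lemma}

\begin{proof}
The relations say that ascending paths satisfy the relations of $\Pi$, and that $t$ commutes with an ascending arrow whenever both products lie in the strip. Each element (\ref{b}) is an ascending arrow, or the product of one with $t$.

Move each $t$ as far to the left as possible. Any path becomes a product
$$
(\mbox{a power of }t)\cdot(\mbox{a word in the $b_{ij}$ of the lower end})\cdot(\mbox{an ascending path}).
$$
So $J$ is finite dimensional, and $e_\beta Je_\beta$ is generated by the $b_{ij}$. By symmetry so is $e_\alpha Je_\alpha$. Also $e_\alpha Je_\beta=u\Pi$, where $u_i$ is a power of $t$, and $u$ commutes with the $b_{ij}$. Erasing the arrows $t$ maps $J$ to $\Pi$, so there are no further relations. An ascending path from $\beta$ to $\alpha$ has length at least $h-1$, so $e_\beta Je_\alpha=0$.

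Put a cycle in the above form. If it misses the lower end, rotate it to start at its lowest vertex, and repeat. Each step lowers it, so eventually it passes through the lower end. It is then an element of positive length in $\Pi$, and so it vanishes in $\Tr(W_\cZ)$.
\end{proof}

A {\it cap} is the strip $\cZ[0,h+1]$ with the potential $W_\cZ$ and with its upper end deleted. It is the quiver of a triangle with two sides deleted. By Lemma \ref{strip} it is rigid, and the part of its Jacobian algebra at the frozen end is $\Pi$.

Let $Q$ be the quiver of a triangulated polygon, with all sides frozen, and let $p$ be a vertex. Glue a cap to each side not containing $p$. Denote the result by $\widehat Q$. For a potential $W$ on $Q$, let $\widehat W$ be its sum with the potentials of the caps.

\begin{lemma}\label{cap}
i) One has $J(W)\cong eJ(\widehat W)e$, where $e$ is the sum of the idempotents of $Q$. The map $\Tr(W)\to\Tr(\widehat W)$ is onto.

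ii) The quiver $\widehat Q$ has a rigid potential. If $\widehat W$ is rigid, then $W$ is standard at $p$ and $J(W)$ is finite dimensional.
\end{lemma}

\begin{proof}
i) A path of $\widehat Q$ with ends in $Q$ is a product of arrows of $Q$ and excursions into the caps. Modulo the relations of a cap, an excursion is an element of $\Pi$, that is a polynomial in the elements $a$ and $a^*_{\rm cap}$. The remaining new relations are $a^*_{\rm cap}=-a^*$. By (\ref{cyc}) this substitution respects the relations of $\Pi$. So it defines an inverse to the natural map $J(W)\to eJ(\widehat W)e$.

A cycle which misses $Q$ lies in a cap, and vanishes in $\Tr(\widehat W)$ since the cap is rigid. Any other cycle comes from $J(W)$.

ii) Up to 2-cycles, $\widehat Q$ is the quiver of a larger polygon in which all sides not containing $p$ are deleted. Pass to the fan triangulation with apex $p$. By (Q3), mutations take $\widehat Q$ to a strip. Mutating $W_\cZ$ back, and adding trivial summands for the 2-cycles, we get a rigid potential on $\widehat Q$. By Lemma \ref{uniq}, any rigid $\widehat W$ is equivalent to it. Now use (M2), Lemma \ref{strip} and part i).
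\end{proof}

\begin{proposition}\label{exist}
The quiver of a decorated triangle has a rigid potential. A rigid potential on the quiver of any triangulated polygon is standard at every vertex, and has a finite dimensional Jacobian algebra.
\end{proposition}

\begin{proof}
The second claim follows from Lemma \ref{cap}, since $\widehat W$ is rigid if $W$ is.

For the first, fix a vertex $p$ and an integer $N$, and consider the map
$$
{\mathcal G}_N(\widehat Q)\times{\mathcal P}_N(Q)\lra{\mathcal P}_N(\widehat Q),\qquad(\varphi,W)\longmapsto\varphi(\widehat W).
$$
It is a submersion by Lemma \ref{cap} i). So its image meets the open orbit, which exists by Lemma \ref{cap} ii). Hence $\widehat W$ lies in the open orbit for all $W$ in a non-empty Zariski open subset of ${\mathcal P}_N(Q)$. Since $\C$ is uncountable, some $W$ satisfies these conditions for all $N$ and all three vertices. For this $W$ the three potentials $\widehat W$ are rigid, so $W$ is standard at each vertex.

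The restriction of $W$ to the non-frozen vertices is a restriction of $\widehat W$, so it is rigid. Thus $\Tr(W)$ is spanned by cycles passing through a side. These are elements of positive length in $\Pi$, and so they vanish.
\end{proof}

\subsection{Corner classes and the explicit formula}

Let $W$ be a graded rigid potential on a polygon. The elements $b_{ij}$ have degree $1/2$. The elements of $e_\alpha Je_\beta$ which commute with $\Pi$ form a free graded module of rank one over the centre of $\Pi$. The centre is non-negatively graded, with $\C$ in degree zero. So this module has a homogeneous generator $u$, unique up to a scalar. We call it the {\it corner class}. By uniqueness, two commuting gradings have the same corner classes.

\begin{proposition}\label{degree}
For the bipartite word the potential (\ref{Wt}) is rigid. For any graded rigid potential on a triangle, the degrees of the three corner classes have sum $h/2$.
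\end{proposition}

\begin{proof}
By (Q3) and (M2), we may assume that the quiver is the one in Section \ref{s11}. Let $W$ be a graded rigid potential on it, with homogeneous arrows. We may rescale arrows freely: the sides are trees, so the frozen arrows can be restored by conjugation with a combination of idempotents.

Each 3-cycle through an arrow $t$ spans a full subquiver, so it occurs in $W$. Build the quiver by adding the vertices column by column, and then the $v_i,v'_j$. Each of these 3-cycles brings a new arrow of its own. So we can make their coefficients equal to those in (\ref{Wt}). For the same reason, after adding a coboundary to the degrees, $t$ has degree $0$, and all other arrows except the $r_{ji}$ have degree $1/2$.

Divide $J$ by the arrows $t$ and $r_{ji}$ and by the columns $0$ and $h+1$. Only relations of $\Pi$ survive, so $\nu_{ij}\ne0$ in $J$. The element $r_{ji}^*$ is a generator of the copy of $\Pi$ on the third side, so it has the least degree among non-zero elements from $v_i$ to $v'_j$. Therefore $1-\deg r_{ji}\le\deg\nu_{ij}=(h-1)/2$.

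Between two consecutive arrows $r$, a cycle has degree at least $(h-1)/2$. So a cycle with $k$ such arrows has degree at least $k$. Each $r_{ji}$ occurs in $W$, since $r_{ji}^*\neq0$. It follows that $\deg r_{ji}=1-(h-1)/2$, and that the remaining terms of $W$ are products of one $r_{ji}$ with a path containing no arrow $t$ or $r$. Modulo the relations $\partial_tW$, these paths add up to a multiple of $\nu_{ij}$, which is non-zero since $r^*_{ji}\ne0$. Changing the arrows $t$ and rescaling, we get (\ref{Wt}).

The arrows $(i,0)\to v_i$ and $v'_j\to(j,h+1)$ do not lie in $\fm^2J$, so they are components of corner classes. At the apex, paths from the upper end to the lower one which meet the third side vanish. Among the other paths the powers of $t$ have the least degree, and they are non-zero since no relation contains a power of $t$ as a term. So they give the third corner class.

Finally add a coboundary supported at the $v'_j$, to make $\deg r_{ji}=1/2$. The three degrees become $1/2$, $(h-1)/2$ and $0$. The original grading differs from this one by the coboundary of a function constant on each side, which does not change the sum.
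\end{proof}

\section{Potentials on decorated surfaces}\label{s4}

\subsection{Gluing the triangles}

Choose a graded rigid potential on each triangle of $T$, and let $W_T$ be their sum. Choose the corner classes $u$, and homogeneous lifts $\tilde u_i$ of their components to the path algebras of the triangles. Let $L_{p,i}$ be the product of the $\tilde u_i$ over the corners at a puncture $p$, in the forward order. This defines (\ref{WTc}).

Reversing a frozen arrow in both triangles along an edge, with opposite signs, gives an equivalent potential with the same $L_{p,i}$. So we may ignore the orientations on the edges.

\paragraph{Remark.}
For $PGL_m$ and the quiver of \cite{FG}, every small triangle spans a full subquiver, so it occurs in a graded rigid potential. The degree of a cycle is then a third of its length. So, after rescaling, the potential is the alternating sum of the small triangles, and the $L_{p,i}$ are the concentric cycles around $p$. The potential of \cite{G} contains only the innermost of them.

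\begin{lemma}\label{words}
Let $e$ be the sum of the idempotents on the edges of $T$. The sides on $\partial S$ may be either frozen or deleted.

i) The algebra $eJ(W_T)e$ is spanned by the products $u^{(1)}\cdots u^{(k)}w$, $k\geq0$. Here $u^{(1)},\dots,u^{(k)}$ are the classes of consecutive corners around one special point, and $w\in\Pi$.

ii) The space $\Tr(W_T)$ is spanned by the powers of the $L_{p,i}$.

iii) If there are no punctures, then $W_T$ is rigid and $J(W_T)$ is finite dimensional.
\end{lemma}

\begin{proof}
i) By Proposition \ref{exist}, the algebra is generated by the copies of $\Pi$ on the edges and by the corner classes. The elements of $\Pi$ can be moved to the right. The product of two corner classes of one triangle joins the sides of the third corner in the backward direction, so it is zero. The only other way to continue a corner is by the next corner around the same special point.

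ii) A cycle inside one triangle vanishes by rigidity. Any other cycle is a combination of products as in i). For $k=0$ it is a sum of commutators in $\Pi$. The case $k=1$ does not occur, as there are no self-folded triangles.

For $k\ge2$, rotate $u^{(1)}$ to the end. The result is zero unless $u^{(1)}$ follows $u^{(k)}$ around the same point. In that case the cycle is $L^nw$, where $L=\sum_iL_{p,i}$ commutes with $\Pi$. If $w$ has positive length, this is a sum of commutators.

iii) Rigidity follows from ii). By i) the algebra $eJe$ is finite dimensional, and by Proposition \ref{exist} so is $J/JeJ$.
\end{proof}

This proves Theorem \ref{A} iii). It also shows that the glued potential of a quadrilateral is rigid, and that its corner classes are products of corner classes of the triangles.

\begin{lemma}\label{conn}
Any two triangulations of the kind allowed in Section \ref{s11} are related by flips through such triangulations.
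\end{lemma}

\begin{proof}
If $S$ is not a sphere, this is \cite[(6.4)]{LF2}. On a sphere, fix a puncture $o$. If a triangle containing $o$ is adjacent to one not containing it, flip their common edge. This increases the valency of $o$ and creates no loop. We end when every triangle contains $o$. The edges not containing $o$ then form a tree spanning the other punctures, and this tree determines the triangulation.

If $pq$ and $pr$ are consecutive edges of the tree at $p$, we can replace $pq$ by $qr$: flip the edge $op$ between them, and then flip $pq$. Such slides turn any tree into a path, and realise the half twist along any edge. The half twists along a path generate the braid group, which acts transitively on spanning paths.
\end{proof}

\subsection{Cutting the surface}\label{s42}

Mutations control the corner classes, but not their lifts. We now show that the lifts do not matter. In this subsection $S$ has $n>0$ punctures and is not a sphere with three punctures.

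\begin{lemma}\label{scale}
i) Multiplying the weights $c_p$ by non-zero scalars changes $W_{T,c}$ only by an equivalence and a scalar factor.

ii) The gradings of the triangles can be changed by coboundaries so that $\deg L_{p,i}>1$ for all $p,i$.
\end{lemma}

\begin{proof}
In one triangle, multiply the arrows entering a given side by $s$, and those leaving it by $s^{-1}$. This preserves $W_T$, and multiplies the corners at the two endpoints of the side by $s$ and $s^{-1}$. So scalar factors can be moved along the edges of $T$ from one special point to another. Degrees can be moved in the same way. If $S$ has a marked point, both claims follow.

Let $S$ be closed of genus $g$. By Proposition \ref{degree}, the total degree of all corners is $h(2g-2+n)$. This exceeds $n$, which gives ii). In i) only the product of the scalars matters. Multiply each arrow $z$ by $s^{\deg z}$, and divide the potential by $s$. This preserves $W_T$ and multiplies that product by $s^{h(2g-2+n)-n}$, which is arbitrary.
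\end{proof}

From now on the degrees are as in ii). A {\it cut} is a set of internal edges of $T$ with two properties. It meets every puncture. Each component of the surface $S'$ obtained by cutting along it either is not a disc or contains an interval of $\partial S$.

\begin{lemma}\label{cut}
There is a cut avoiding any given internal edge.
\end{lemma}

\begin{proof}
The other edges form a connected graph. If $S$ has boundary, take a forest containing all punctures, with one marked point in each tree. If $S$ is closed of positive genus, take a spanning tree when $n>1$ and any single edge when $n=1$.

If $S$ is a sphere, the graph has at least four vertices and contains a triangle with distinct vertices. So it has two disjoint edges. Extend them to a spanning forest with two components, one containing each edge. Then $S'$ is an annulus.
\end{proof}

Fix a cut. In the quiver of $S'$, freeze the cut sides and delete the sides on $\partial S$. Let $W$ be the glued potential. A {\it corner} $\kappa$ of $S'$ is a vertex of $S'$ lying between two cut sides. Its class $u_\kappa$ is the product of the corner classes of the triangles at $\kappa$.

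For each corner $\kappa$ at a puncture, add frozen arrows $x_{\kappa,i}$ opposite to $u_{\kappa,i}$, of degree $1-\deg u_\kappa$. They run backward around $\kappa$. Call a series {\it homogeneous} if all its paths have the same degree and the same homotopy class in $S'$. A {\it corner potential} is a potential of degree $1$, consisting of cycles contractible in $S'$, of the form
$$
V=W+\sum x_{\kappa,i}\tilde u_{\kappa,i}+(\mbox{terms of order at least two in }x),
$$
where $\tilde u_\kappa$ is a lift of $u_\kappa$. A {\it word} is a composable product of elements $b$, $u_\kappa$ and $x_\kappa$ on the cut sides.

\begin{lemma}\label{key}
i) Any two corner potentials are related by a homogeneous automorphism fixing all frozen arrows.

ii) In $J(V)$, every path with ends on the cut sides is a homogeneous series of words. Moreover, for each corner $\kappa$ and the next corner $\kappa'$ along $\partial S'$,
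\begin{equation}\label{rel}
b_{ij}\tilde u_{\kappa,j}=\tilde u_{\kappa,i}b_{ij},\qquad\tilde u_\kappa\tilde u_{\kappa'}=0.
\end{equation}
\end{lemma}

\begin{proof}
A word runs along the cut sides. By the definition of a cut, a closed path along these sides which is contractible in $S'$ passes each corner equally often in both directions. Since $\deg x_\kappa+\deg u_\kappa=1$, we get the following estimate:
\begin{equation}\label{est}
\begin{array}{c}
\mbox{a word with $k$ letters $x$ which is homotopic to $u_{\kappa_1}\cdots u_{\kappa_l}$, $l\ge0$,}\\
\mbox{has degree at least $k+\deg u_{\kappa_1}+\dots+\deg u_{\kappa_l}$.}
\end{array}
\end{equation}
By Lemma \ref{words} i), a path with $k$ letters $x$ and with ends on the cut sides is congruent, modulo the $\partial_zW$, to a combination of words with $k$ letters $x$. The relations are homogeneous, so these words have the same degree and homotopy class as the path.

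i) Let $D$ be the part of $V-V'$ of lowest order $k$ in $x$. If $k=1$, it vanishes modulo the $\partial_zW$ by definition. If $k\ge2$, it vanishes by (\ref{est}) with $l=0$, since its degree is $1$. So $D=\sum q_z\partial_z W$, where $q_z$ has order $k$ in $x$ and has the degree and homotopy class of $z$. The substitution $z\mapsto z-q_z$ raises the order of the difference. The composition of these substitutions converges.

ii) In $J(V)$, each $\partial_zW$ equals a series of positive order in $x$. So the first claim follows by induction on this order. The relations (\ref{rel}) hold modulo $x$. Hence $b\tilde u-\tilde ub$ and $\tilde u_\kappa\tilde u_{\kappa'}$ are series of words which contain a letter $x$. Their degrees are $\deg u_\kappa+1/2$ and $\deg u_\kappa+\deg u_{\kappa'}$. By (\ref{est}) there are no such words.
\end{proof}

\paragraph{Regluing.}
A corner potential $V$ gives a potential $V^\sharp$ on $S$. Glue the cut sides back, unfreeze all arrows, and treat each puncture $p$ as follows.
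\begin{itemize}
\item If $S'$ has several corners at $p$, add arrows $y_{\kappa,i}$ parallel to $u_{\kappa,i}$, and add the terms
$$
-\sum_{\kappa,i}x_{\kappa,i}y_{\kappa,i}+\sum_ic_{p,i}\prod_\kappa y_{\kappa,i}.
$$
\item If $S'$ has a single corner $\kappa$ at $p$, substitute the scalar $c_{p,i}$ for $x_{\kappa,i}$.
\end{itemize}
In the second case $\deg x_{\kappa,i}=1-\deg L_{p,i}<0$. So a homogeneous series has only finitely many terms with a bounded number of other arrows, and the substitution converges. It therefore takes homogeneous automorphisms to automorphisms.

If $V$ is linear in $x$, splitting off the pairs $x,y$ gives (\ref{WTc}). By Lemma \ref{key} i), we conclude:
\begin{equation}\label{sharp}
V^\sharp\mbox{ is equivalent to }W_{T,c}\mbox{ for every corner potential }V.
\end{equation}
The arguments of this subsection apply equally if two adjacent triangles are replaced by one quadrilateral with a graded rigid potential, and the cut avoids its diagonal.

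\subsection{Changing the triangulation}

\begin{proof}[Proof of Theorem \ref{A} i)]
By Lemma \ref{conn}, it suffices to compare two sets of choices which differ only inside a polygon $P$. Here $P$ is a triangle or the quadrilateral of a flip. Let $W_P$ and $W'_P$ be the two graded rigid potentials on $P$. The mutations from (Q3) take $W_P$ to a rigid potential, which is equivalent to $W'_P$ by Lemma \ref{uniq}.

{\it Step 1: these are mutations of the potential on $S$.} Adjacent sides of $P$ are not glued to each other, since neither triangulation has a self-folded triangle. Opposite sides may be glued. By Lemma \ref{words} and (M2), at every stage the Jacobian algebra of $P$ has no non-zero elements between opposite sides. So the reduced quiver has no arrows between them.

There is also no path of length two between them through the vertex about to be mutated, since this would force such an arrow before or after the mutation. So (M3) applies. This completes the proof for $c=0$.

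{\it Step 2: following the corners.} Let $c\neq0$. At each corner of $P$ lying at a puncture, add arrows $\eta_i$ parallel to $u_i$ and arrows $\xi_i$ opposite to it. Then $W_{T,c}$ is equivalent to
$$
\Bigl(W_P+\sum\xi\tilde u\Bigr)-\sum\xi\eta+R.
$$
Here $R$ consists of the other terms of $W_{T,c}$, with the lifts $\tilde u$ in $P$ replaced by $\eta$. The non-frozen arrows of $P$ occur only in the bracket.

Regard $\xi$ as frozen, of degree $1-\deg u$, and mutate the bracket. After an equivalence it becomes
\begin{equation}\label{br}
W'_P+\sum\xi\tilde u''+(\mbox{terms of order at least two in }\xi).
\end{equation}
It is homogeneous for the grading transported from $W_P$. By (M2), the $\tilde u''$ lift the corner classes of this grading. By Lemma \ref{uniq} ii), we may assume that this grading commutes with the one chosen for $W'_P$. So the two sets of corner classes agree up to scalars. By Lemma \ref{scale} i), we may assume that they are equal.

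{\it Step 3: removing the other differences.} Choose a cut which avoids the diagonal of $P$, if there is one. On $S'$, consider the sum of the following terms:
\begin{itemize}
\item the potential (\ref{br}), the potentials of the other triangles, and $-\sum\xi\eta$;
\item the terms $x_{\kappa,i}\tilde u_{\kappa,i}$, with the factors coming from $P$ replaced by $\eta$.
\end{itemize}
Regluing this sum gives the mutated potential, up to equivalence. Splitting off the pairs $\xi,\eta$ from it by a homogeneous substitution gives a corner potential for the transported grading.

Choose lifts of the corner classes of $P$ which are homogeneous for both gradings. Apply (\ref{sharp}) once for each grading. It shows that the mutated potential and $W_{T',c}$ are both equivalent to the potential defined by these lifts.
\end{proof}

\section{Non-degeneracy for regular weights}\label{s5}

In this section there are no frozen arrows. A {\it deformation} of a potential $W$ is a potential with coefficients in $\C[[\hbar]]$ which equals $W$ modulo $\hbar$.

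\begin{definition}
A potential is {\rm stably nilpotent} if the arrow ideal is nilpotent in the Jacobian algebra of each of its deformations.
\end{definition}

\begin{lemma}\label{stable}
A stably nilpotent potential is non-degenerate, and its Jacobian algebra is finite dimensional.
\end{lemma}

\begin{proof}
The second claim is clear. The property is invariant under equivalence, by (M1) over $\C[[\hbar]]$. It is also invariant under mutation. Indeed, mutating a deformation of $\mu_kW$ gives, up to equivalence, a deformation of $W$. Now use (M2) and the remark on nilpotent arrow ideals in Section \ref{s2}.

It remains to show that the quiver of a reduced stably nilpotent $W$ has no 2-cycles. Suppose that there are arrows $a_1,\dots,a_m$ from one vertex to another, and arrows $d_1,\dots,d_{m'}$ back. On representations of rank one at these two vertices and zero elsewhere, $W$ gives a function $F(a,d)$ of order at least four.

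Consider the point where $a_1=d_1=\hbar$ and the other coordinates vanish. Evaluating at this point, set
$$
B_{k1}=-\hbar^{-1}\partial F/\partial a_k,\qquad B_{1l}=-\hbar^{-1}\partial F/\partial d_l.
$$
The two values of $B_{11}$ agree, since $F$ is invariant under $(a,d)\mapsto(sa,s^{-1}d)$. Let the other $B_{kl}$ be zero. All $B_{kl}$ are divisible by $\hbar$, so $W+\sum B_{kl}a_kd_l$ is a deformation. Our point is a representation of its Jacobian algebra. The element $a_1d_1$ acts there by $\hbar^2$, so it is not nilpotent.
\end{proof}

\begin{lemma}\label{versal}
Let $S$ be as in Section \ref{s42}. Every deformation of $W_{T,c}$ is equivalent to one of the form
$$
W_f=W_T+\sum_{p,i}f_{p,i}(L_{p,i}),\qquad f_{p,i}(Y)\in Y\,\C[[\hbar,Y]],\quad f_{p,i}(Y)\equiv c_{p,i}Y\bmod\hbar.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{words} ii), a cycle equals, up to rotation, a combination of powers of the $L_{p,i}$ plus a homogeneous sum $\sum q_z\partial_zW_T$. Since $\deg L_{p,i}>1$, this sum equals an element of higher degree in $\Tr(W_{T,c})$. On iterating, the degrees tend to infinity, and hence so do the lengths. So the powers of the $L_{p,i}$ span $\Tr(W_{T,c})$.

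Thus at each order in $\hbar$, a deformation differs from one of the required form by a sum $\hbar^k\sum q_z\partial_zW_{T,c}$. The substitution $z\mapsto z-\hbar^kq_z$ removes it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} ii)]
Without punctures, the claim follows from Lemma \ref{words} iii). Otherwise, by Lemmas \ref{stable} and \ref{versal}, it suffices to show that the arrow ideal of $\cJ=J(W_f)$ is nilpotent.

Choose a cut, and let $e$ be the sum of the idempotents on its edges. Every $L_{p,i}$ passes through the cut. So the arrow ideal of $\cJ/\cJ e\cJ$ is nilpotent, by Lemma \ref{words} iii) for $S'$. It remains to treat $e\cJ e$.

{\it Generators and relations.} Take $V=W+\sum x\tilde u$. Substitute for $x_{\kappa,i}$ the cyclic derivative of $f_{p,i}(L_{p,i})$ with respect to the factor $\tilde u_{\kappa,i}$. This converges on homogeneous series, as in the definition of $V^\sharp$. By the chain rule, the relations of $J(V)$ then hold in $\cJ$, and the two sets of elements $b$ on each cut edge agree.

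By Lemma \ref{key} ii), $e\cJ e$ is generated by the elements $b$ and $\tilde u_\kappa$, and they satisfy (\ref{rel}). So in a non-zero product of generators, all factors $\tilde u_\kappa$ turn around one special point.

{\it The loops around punctures are nilpotent.} Take a cut edge with an end at a puncture $p$, and let $L=\sum_iL_{p,i}$ be based at this end. It commutes with the $b_{ij}$. Let $\kappa$ be the last corner of $L$, and let $\kappa'$ be the next corner along $\partial S'$. At the vertex labelled $i$, the identity (\ref{cyc}) for $V$ reads
$$
\epsilon_i\sum_jb_{ij}b_{ji}+L_{p,i}f'_{p,i}(L_{p,i})=e_i\,\tilde u_{\kappa'}x_{\kappa'}.
$$
The right hand side is absent if $\kappa'$ lies at a marked point. In any case it is annihilated by $L$, by (\ref{rel}).

Let $\Pi^\lambda$ be the algebra over $\C[\lambda_i:i\in I]$ with generators $b_{ij}$ and relations $\epsilon_i\sum_jb_{ij}b_{ji}=\lambda_ie_i$. It is a finite module over this ring, since $\Pi$ is finite dimensional. Its fibre at a regular weight $\lambda$ is zero \cite[Section 7]{CH}. So a power of the product $\prod_{\gamma>0}\langle\lambda,\gamma\rangle$ over the positive roots vanishes in $\Pi^\lambda$.

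Let $A\subset e\cJ e$ be the subalgebra generated by $L$, the $b_{ij}$ and the idempotents of the edge. We have a homomorphism
$$
\Pi^\lambda\lra A/{\rm Ann}(L),\qquad\lambda_i\longmapsto-Lf'_{p,i}(L).
$$
Since $c_p$ is regular, each $\langle\lambda,\gamma\rangle$ goes to $L$ times a unit. So $L$ is nilpotent.

{\it Conclusion.} The elements $\tilde u_\kappa$ now generate a nilpotent ideal of $e\cJ e$. Modulo this ideal the elements $b$ satisfy the relations of $\Pi$. So the arrow ideal of $e\cJ e$ is nilpotent.
\end{proof}

\section{The extended mapping class group}\label{s6}

We use the theorem of Keller and Yang \cite{KY}; see also \cite[Section 7]{K}. Equivalent potentials, and potentials differing by a scalar factor, give equivalent categories with matching simple modules.

Let the quiver have no loops, and let $k$ lie on no 2-cycle. Then mutation at $k$ gives two equivalences of categories. They identify the new standard heart with the two tilts of the old one at the simple module $S_k$. The two resulting collections differ by the reflection functor of $S_k$.

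The new objects are obtained from the old ones by shifts and by this reflection functor. So they generate the same group ${\rm Br}$. An autoequivalence fixing the old objects fixes the new ones too. This shows that $\widetilde\Gamma$ is well defined and that ${\rm Br}$ is normal in it.

\begin{proof}[Proof of Theorem \ref{B}]
The mutations in Theorem \ref{A} i) satisfy the above hypothesis, by Step 1 of its proof. So the category does not depend on $T$.

Let $\gamma\in\Gamma_{S,c}$. Choose a sequence of these mutations leading from $T$ to $\gamma(T)$. Compose the corresponding equivalences with the isomorphism of quivers with potentials induced by $\gamma$. This gives an element of $\widetilde\Gamma$. The choice between the two tilts changes it by an element of ${\rm Br}$. The choice of the equivalences of potentials does not change its effect on ${\mathcal S}$.

It remains to show that a closed sequence gives an element of ${\rm Br}$. Let ${\mathcal H}$ be the initial heart. Each simple object of a heart lying between ${\mathcal H}$ and ${\mathcal H}[1]$ belongs to one of these two. So at each step we can choose the tilt which keeps the heart between them. With this choice the classes of the simple objects change by the tropical cluster Poisson mutation rule.

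By (Q3), a closed sequence is the identity cluster transformation. So the final classes equal the initial ones. The final simple objects therefore lie in ${\mathcal H}$, and they are its simple objects. Thus the sequence is trivial in $\widetilde\Gamma$ for this choice of tilts, and lies in ${\rm Br}$ for any other choice. Concatenating sequences, we see that the resulting map $\Gamma_{S,c}\to\widetilde\Gamma/{\rm Br}$ is a homomorphism.

Suppose that $S$ has no punctures. An element of the cluster modular group is given by a sequence of mutations which returns to a quiver isomorphic to $Q_T$. The mutated potential is rigid, so it is equivalent to $W_T$ by Lemma \ref{uniq}. The same argument now applies.
\end{proof}

\begin{thebibliography}{BIRS}

\bibitem[A]{A} E. Abrikosov, {\it Potentials for moduli spaces of $A_m$-local systems on surfaces}, arXiv:1803.06353.

\bibitem[BIRS]{BIRS} A. Buan, O. Iyama, I. Reiten, D. Smith, {\it Mutation of cluster-tilting objects and potentials}, Amer. J. Math. 133 (2011).

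\bibitem[C]{C} M. Christ, {\it Cluster theory of topological Fukaya categories. Part II: Higher Teichm\"uller theory}, arXiv:2510.05925.

\bibitem[CH]{CH} W. Crawley-Boevey, M. Holland, {\it Noncommutative deformations of Kleinian singularities}, Duke Math. J. 92 (1998).

\bibitem[DWZ]{DWZ} H. Derksen, J. Weyman, A. Zelevinsky, {\it Quivers with potentials and their representations I: Mutations}, Selecta Math. 14 (2008).

\bibitem[ER]{ER} P. Etingof, E. Rains, {\it Central extensions of preprojective algebras, the quantum Heisenberg algebra, and 2-dimensional complex reflection groups}, J. Algebra 299 (2006).

\bibitem[F]{F} J. Fei, {\it Tensor product multiplicities via upper cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).

\bibitem[FG]{FG} V. Fock, A. Goncharov, {\it Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[G]{G} A. Goncharov, {\it Ideal webs, moduli spaces of local systems, and 3d Calabi-Yau categories}, arXiv:1607.05228.

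\bibitem[GLS]{GLS} C. Gei\ss, D. Labardini-Fragoso, J. Schr\"oer, {\it The representation type of Jacobian algebras}, arXiv:1308.0478.

\bibitem[GS]{GS} A. Goncharov, L. Shen, {\it Quantum geometry of moduli spaces of local systems and representation theory}, Ast\'erisque, to appear; arXiv:1904.10491.

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, {\it A cluster algebra approach to $q$-characters of Kirillov-Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).

\bibitem[K]{K} B. Keller, {\it Cluster algebras and derived categories}, arXiv:1202.4161.

\bibitem[KL]{KL} B. Keller, M. Liu, {\it A Higgs category for the cluster variety of triples of flags}, preprint, 2025.

\bibitem[KY]{KY} B. Keller, D. Yang, {\it Derived equivalences from mutations of quivers with potential}, arXiv:0906.0761.

\bibitem[LF1]{LF1} D. Labardini-Fragoso, {\it Quivers with potentials associated to triangulated surfaces}, arXiv:0803.1328.

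\bibitem[LF2]{LF2} D. Labardini-Fragoso, {\it Quivers with potentials associated to triangulated surfaces, Part II: Arc representations}, arXiv:0909.4100.

\bibitem[LF4]{LF4} D. Labardini-Fragoso, {\it Quivers with potentials associated to triangulated surfaces, Part IV: Removing boundary assumptions}, arXiv:1206.1798.

\bibitem[MOV]{MOV} A. Malkin, V. Ostrik, M. Vybornov, {\it Quiver varieties and Lusztig's algebra}, Adv. Math. 203 (2006).

\bibitem[P]{P} M. Pressland, {\it Mutation of frozen Jacobian algebras}, J. Algebra 546 (2020).

\bibitem[S]{S} I. Smith, {\it Floer theory of higher rank quiver 3-folds}, arXiv:2002.10735.

\end{thebibliography}

\end{document}
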